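\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ub}{\underline{b}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{Epidemic suppression under an ICU constraint\\ with general costs and discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Must a planner who protects the health-care system at least cost lock down abruptly, and is there only one best plan? Miclo, Spiro and Weibull answered yes to both questions when the cost of suppression is linear and undiscounted, and conjectured that the abrupt lockdown persists under convex costs. We solve their problem for general cost and discount functions. Under any convex cost, every optimal policy tightens monotonically until infections reach ICU capacity, keeps them there until herd immunity, and then ends. If the cost is strictly convex the policy is continuous, so the conjecture is false. The optimum is unique for all convex costs and all epidemics if and only if the discount function is log-convex, and the first-order conditions are then sufficient as well as necessary. We also determine when an optimum exists under non-convex costs, and exactly which costs make ``filling the box'' optimal.
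\end{abstract}

\section{Introduction}

Suppose that an epidemic, left alone, would send more patients to intensive care than can be treated, and that reducing transmission is costly. Which path of restrictions respects the ICU capacity most cheaply? Miclo, Spiro and Weibull (2020), henceforth MSW, solved this problem in the S.I.R.\ model of Kermack and McKendrick (1927), with a cost proportional to the reduction in transmission and no discounting. Their solution, called ``filling the box'', is to do nothing until capacity is reached, to lock down at that instant, and to reopen at the pace that keeps the wards exactly full.

Both assumptions are restrictive. A government takes its cheapest measures first, so marginal costs rise. Future costs are discounted, if only because a vaccine may arrive before they are paid. MSW left general costs as an open problem. They expected that for the cost $(\text{suppression})^{1+\epsilon}$, with $\epsilon$ small, the solution would be close to theirs and would still jump, and that a jump would most likely survive under convex costs in general.\footnote{See their concluding discussion and the opening of their appendix. We refer throughout to the arXiv version of May 2020.}

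We remove both assumptions. For any convex cost, smooth or not, and any positive, continuous, non-increasing discount function, all optimal policies have the same three phases: tighten, hold, release (Theorem \ref{T1}). They can only jump across a range of measures with constant marginal cost. Hence the first half of the expectation of MSW is correct and the second is not (Corollary \ref{C1}). Our main result concerns uniqueness. If the discount rate never rises over time, the first-order conditions have exactly one solution, and it is the only optimal policy. This covers zero, exponential and hyperbolic discounting. For every other discount function, some epidemic and some convex cost admit two optimal policies (Theorem \ref{T2}). Non-convex costs are treated in Theorem \ref{T3}, and behavioural responses in Theorem \ref{T4}.

The reason for the shape of the policy is that the shadow price of transmission increases continuously for as long as there is spare capacity. Each measure is adopted when this price reaches its marginal cost. Under a linear cost all measures have the same marginal cost, so they are adopted together, and this produces the sudden lockdown. Multiplicity has a different source. Early suppression postpones the expensive phase at full capacity. If the discount rate rises, postponement has increasing returns, and a short delay and a long delay can both be better than any delay in between.

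The methodological contribution is a global comparison between policies, in a problem whose state equation is nonlinear and whose first-order conditions are not automatically sufficient. We compare two policies at equal numbers of recovered individuals, weight the comparison by a function of the time lag between them, and account separately for each intensity of suppression.

Several papers have extended the result of MSW. Avram, Freddi and Goreac (2022) bound the intensity of suppression, and Freddi and Goreac (2023) add a linear health cost. Alutto et al.\ (2025) prove that filling the box is the unique optimum when the infection rate responds to the state of the epidemic. In these works the cost of suppression is linear. Closest to our question are Freddi, Goreac, Li and Xu (2022). They allow nonlinear and state-dependent costs and derive a Hamilton--Jacobi inequality under which the greedy feedback, their version of filling the box, is optimal. They remark that it is also necessary, and that their method accommodates exponential discounting. Our Theorem \ref{T3}(b) is a counterpart of their criterion for one given initial state and general discounting. Our main concern is what is optimal when the criterion fails, as it does for every strictly convex cost. We know of no earlier characterization in that case, nor of an earlier link between uniqueness and the shape of the discount function in this problem.

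\section{Model}

Let $x(t)$ and $y(t)$ be the population shares of susceptible and infected individuals, and let $z=1-x-y$. Given a removal rate $\alpha>0$,
\begin{equation}\label{SIR}
\dot x=-bxy,\qquad \dot y=(bx-\alpha)y,
\end{equation}
from an initial state with $x_0>0$, $0<y_0<\gamma$ and $x_0+y_0\le1$. Here $\gamma$ is the ICU capacity. A \emph{policy} is a measurable, locally bounded function $b:\RR_+\to\RR_+$, and policies that agree almost everywhere are identified. A policy is \emph{feasible} if $y(t)\le\gamma$ for all $t$. The unregulated transmission rate is $\beta>0$, and $b\equiv\beta$ is called \emph{laissez-faire}. At time zero the planner solves
\begin{equation}\label{OPT}
\min_{b\text{ feasible}}\cC(b),\qquad \cC(b)=\int_0^\infty D(t)\,c(b(t))\,dt .
\end{equation}

The \emph{cost function} $c:\RR_+\to[0,\infty]$ is lower semicontinuous, vanishes at $\beta$ and is positive on $[0,\beta)$. Infinite values represent levels of transmission that cannot be attained. Raising transmission above $\beta$ may be free or costly. We call $c$ \emph{convex} if it is convex on $[0,\beta]$. We then write $k=-c'$ for the marginal cost of suppression, using the right derivative at kinks.

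The \emph{discount function} $D:\RR_+\to(0,\infty)$ is continuous and non-increasing. It may include the probability that no vaccine or cure has ended the problem by time $t$ (compare Schnyder et al., 2023). It is \emph{log-convex} if $\ln D$ is convex, that is, if the discount rate $-\dot D/D$ is non-increasing. This is the decreasing impatience of Prelec (2004). The problem of MSW is the case $c(v)=(\beta-v)_+$, $D\equiv1$.

Throughout we assume that suppression is needed and that it can succeed:
\begin{itemize}
\item[(H)] Laissez-faire is not feasible, and some constant policy $\delta$ with $c(\delta)<\infty$ keeps $y<\gamma$ at all times.
\end{itemize}
The second half is automatic when $c$ is finite on $(0,\beta]$.

\section{Analysis}

\subsection{The dynamic}

Once $x$ has fallen to the herd-immunity level $\bar x=\alpha/\beta$, laissez-faire is feasible and free. From then on, an optimal policy can depart from it only by costless acceleration. We disregard this trivial multiplicity: in all statements, \emph{optimal policies are taken to equal $\beta$ once $x\le\bar x$}.

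We say that a right-continuous policy has \emph{three phases} if there are times $0<\tau_1<\tau_2<\infty$ such that:
\begin{itemize}
\item[(P1)] on $[0,\tau_1]$, $b$ is non-increasing and at most $\beta$, and $y$ increases strictly from $y_0$ to $\gamma$;
\item[(P2)] on $[\tau_1,\tau_2]$, $y=\gamma$, and $x$ falls linearly to $x(\tau_2)=\bar x$;
\item[(P3)] on $[\tau_2,\infty)$, $b=\beta$.
\end{itemize}
Such a policy is feasible. In its second phase,\footnote{The May 2020 version of MSW prints an additional factor $\alpha$ in the last denominator. Its feedback form $b=\alpha/x$ is the same as ours.}
\[
b(t)=\frac{\alpha}{x(t)}=\frac{\beta}{1+\beta\gamma(\tau_2-t)} .
\]
Suppression is therefore strongest at $\tau_1$. Filling the box is the three-phase policy $b^*$ that equals $\beta$ before capacity is reached. We write $\tau_1^*$ for the time at which this happens and $b_1^*=b^*(\tau_1^*)<\beta$ for the level to which it jumps.

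\subsection{Optimization}

\begin{theorem}\label{T1}
Let $c$ be convex. Program \eqref{OPT} has a solution, and every optimal policy $b$ has three phases. Moreover, there are positive Lipschitz functions $M$ and $P$ on $[0,\tau_1]$ such that
\begin{gather}
\dot M=\alpha xyP,\qquad \dot P=-bM/x,\label{adj}\\
\alpha\gamma P(\tau_1)=\int_{\tau_1}^{\tau_2}D(t)\,k(b(t))\,\dot b(t)\,dt,\label{term}\\
b(t)\ \text{minimizes}\ D(t)c(v)+M(t)v\ \text{over}\ v\in[0,\beta],\quad\text{for all }t\in[0,\tau_1].\label{min}
\end{gather}
\end{theorem}

The function $M$ is the shadow price of transmission. Condition \eqref{min} includes the endpoint $\tau_1$, where $b=\alpha/x$, and so it links the first two phases. We call a three-phase policy an \emph{extremal} if it satisfies \eqref{adj}--\eqref{min} for some positive $M$ and $P$.

\begin{cor}\label{C1}
Let $c$ be convex and let $b$ be optimal.
\begin{itemize}
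\item[(a)] If $b$ jumps at time $t$, then $c$ is affine on $[b(t),b(t-)]$. The policy is continuous on $\RR_+$ if and only if $c$ is strictly convex on $[b(\tau_1),b(0)]$.
\item[(b)] If $k(\beta-)=0$, then $b<\beta$ on all of $[0,\tau_2)$.
\item[(c)] For every $\epsilon>0$, any optimal policy $b_\epsilon$ for the cost $(\beta-v)^{1+\epsilon}$, $v\le\beta$, is continuous. As $\epsilon\to0$, $b_\epsilon\to b^*$ in $L^1_{\mathrm{loc}}$.
\end{itemize}
\end{cor}

We next ask whether the conditions of Theorem \ref{T1} single out one policy.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(a)] If $D$ is log-convex, then for every convex $c$ there is exactly one extremal, and it is the only optimal policy.
\item[(b)] If $D$ is not log-convex, there are parameters $\alpha,\beta,\gamma,y_0$, with $x_0=1-y_0$, and a finite convex cost such that (H) holds and program \eqref{OPT} has two optimal policies that reach capacity at different times.
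\end{itemize}
\end{theorem}

The solution is easy to compute in the case raised by MSW. If $D\equiv1$ and $c$ is smooth with $c''>0$ on $(0,\beta)$, then \eqref{A2} below shows that in the first phase, wherever $b<\beta$,
\[
c''(b)\,\dot b=(bx-\alpha)\,c'(b)-x\,c(b).
\]
One solves this equation and \eqref{SIR} backwards from $(x,y,b)=(\xi,\gamma,\alpha/\xi)$, keeping $b$ at $\beta$ if it gets there, and chooses the single number $\xi$ so that the orbit passes through $(x_0,y_0)$.

Now drop convexity, for instance to allow a fixed daily cost of having any restrictions at all. Let $\check c$ be the greatest convex minorant of $c$ on $[0,\beta]$, extended by zero above $\beta$.

\begin{theorem}\label{T3}
Let $c$ be any cost function.
\begin{itemize}
\item[(a)] The infimum in \eqref{OPT} is the same for $c$ and $\check c$. A policy $b$ is optimal for $c$ if and only if it is optimal for $\check c$ and $c=\check c$ on $[b(\tau_1),\beta]$.
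\item[(b)] Filling the box is optimal if and only if there is $q>0$ such that $c(v)\ge q(\beta-v)$ on $[0,\beta]$, with equality on $[b_1^*,\beta]$. It is then the only optimal policy.
\end{itemize}
\end{theorem}

Thus an optimal policy has three phases whatever the cost, and under log-convex discounting there is at most one. The criterion in (b) does not involve $D$. The theorem of MSW therefore survives all discounting of our kind, but no curvature of the cost over the range that their policy uses. Note also that every optimal orbit passes through $(\bar x,\gamma)$. The total number ever infected thus depends neither on $c$ nor on $D$.

\subsection{Behavioural feedback}

Following Alutto et al.\ (2025), one may let individuals react to the epidemic by replacing \eqref{SIR} with
\begin{equation}\label{GEN}
\dot x=-b\,g(x,y)\,y,\qquad \dot y=(b\,g(x,y)-\alpha)\,y .
\end{equation}
Here $g$ is $C^1$ on the triangle $\Delta=\{x,y\ge0,\ x+y\le1\}$, with $g(0,y)=0$, $g_x>0$ and $g_y\le0$. Put $\zeta=-g_y/g\ge0$. The level $\bar x$ is now defined by $\beta g(\bar x,\gamma)=\alpha$, the policy in the second phase is $b=\alpha/g(x,\gamma)$, and \eqref{adj} becomes
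\begin{equation}\label{adjg}
\dot M=\alpha y\,(gP+\zeta M),\qquad \dot P=-bMg_x/g .
\end{equation}

\begin{theorem}\label{T4}
With these changes, Theorems \ref{T1} and \ref{T3} and Corollary \ref{C1} hold for \eqref{GEN}. So does Theorem \ref{T2}(a), provided that
\begin{equation}\label{Z}
v\mapsto\zeta(1-z-v,v)\ \text{ is non-increasing for each }z .
\end{equation}
\end{theorem}

Condition \eqref{Z} holds when $g$ does not depend on $y$, and more generally when $g=f(x)/(1+ay)$ with $a\ge0$. For a linear cost and $D\equiv1$ we recover the main theorem of Alutto et al.\ for initial states below capacity.

\section{Concluding discussion}

The advice to fill the box has two parts. The first is that capacity, once reached, should be fully used until herd immunity. This part holds for all the costs and discount functions considered here. The second is to wait until the last moment and then lock down abruptly, and this part requires a linear cost. When the mildest measures are almost free they should be adopted from the first day, and under strictly rising marginal costs the others follow gradually.

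Expectations about a vaccine do not change this shape, but they can make the choice of timing ambiguous. If the arrival rate rises fast enough for the overall discount rate to increase, two different plans can be exactly tied. If the discount rate never increases, any solution of the first-order conditions is the global optimum.

We have not treated health costs other than the ICU constraint, latency periods, or a vaccine that is certain to arrive by a given date, which would make $D$ vanish. We do not know whether condition \eqref{Z} can be dropped from Theorem \ref{T4}.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alutto, M., L. Cianfanelli, G. Como, F. Fagnani and F. Parise (2025). Optimal control of behavioral-feedback SIR epidemic model. arXiv:2512.08544.
\item Avram, F., L. Freddi and D. Goreac (2022). Optimal control of a SIR epidemic with ICU constraints and target objectives. \emph{Applied Mathematics and Computation} 418. arXiv:2108.10589.
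\item Freddi, L. and D. Goreac (2023). Infinite horizon optimal control of a SIR epidemic under an ICU constraint. arXiv:2306.10513.
\item Freddi, L., D. Goreac, J. Li and B. Xu (2022). SIR epidemics with state-dependent costs and ICU constraints: a Hamilton--Jacobi verification argument and dual LP algorithms. \emph{Applied Mathematics and Optimization} 86. arXiv:2110.11625.
\item Kermack, W. O. and A. G. McKendrick (1927). A contribution to the mathematical theory of epidemics. \emph{Proceedings of the Royal Society A} 115, 700--721.
\item Krotov, V. F. (1996). \emph{Global Methods in Optimal Control Theory}. Marcel Dekker.
\item Miclo, L., D. Spiro and J. Weibull (2020). Optimal epidemic suppression under an ICU constraint. arXiv:2005.01327. Revised version: \emph{Journal of Mathematical Economics} 101 (2022), 102669.
\item Prelec, D. (2004). Decreasing impatience: a criterion for non-stationary time preference and ``hyperbolic'' discounting. \emph{Scandinavian Journal of Economics} 106, 511--532.
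\item Schnyder, S. K., J. J. Molina, R. Yamamoto and M. S. Turner (2023). Rational social distancing in epidemics with uncertain vaccination timing. arXiv:2305.13618.
\end{list}

\section{Appendix: Proofs}

Except in the last subsection we work with \eqref{GEN}, so that Theorem \ref{T4} is proved along with the other results. The S.I.R.\ model is the case $g=x$, $\zeta=0$. The steps are as follows.
\begin{itemize}
\item Keeping infections at their peak is cheaper than letting them fall. This makes the horizon finite and the set $\{y=\gamma\}$ an interval.
\item A multiplier rule and a sign analysis of the shadow price give Theorem \ref{T1}.
\item Under log-convex discounting, an extremal is strictly cheaper than every other three-phase policy.
\item Non-convex costs are reduced to convex ones by rapid switching.
\item Very fast epidemics turn any failure of log-convexity into a tie.
\end{itemize}
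The multiplier rule is a case of Pontryagin's principle with state constraints, which we derive by the classical separation argument. Rapid switching is the usual relaxation device. Adding a total derivative to obtain a pointwise inequality, as in Lemma \ref{L3}, is in the spirit of Krotov (1996).

When $c$ is convex we may and do assume that $c=0$ on $[\beta,\infty)$. Indeed, this change can only lower costs, and we will show that the optimal policies after the change take values in $[0,\beta]$. The two problems therefore have the same value and the same optimal policies. Put $\ub=\inf\{v:c(v)<\infty\}$. Policies of finite cost satisfy $b\ge\ub$. For convex $c$, the function $k$ is positive and non-increasing on $(\ub,\beta)$, and for $v\ge\ub$,
\begin{equation}\label{rep}
c(v)=\int_{\ub}^{\beta}k(\theta)\un_{\{v<\theta\}}\,d\theta=\int_{(\ub,\beta]}(\theta-v)_+\,c''(d\theta).
\end{equation}

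\subsection{The phase space}

\begin{lem}\label{L1}
\begin{itemize}
\item[(i)] Every policy generates a unique trajectory. It stays in $\Delta$, with $x,y>0$ and $\dot z=\alpha y$, and $y(t)\to0$.
\item[(ii)] Suppose that $y(s)\le\kappa\le1-x(s)$, that $b\le\theta$ on $[s,s']$ for some $\theta>0$, and that $\theta g(x(s),\kappa)\le\alpha$. Then $y<\kappa$ on $(s,s']$.
\item[(iii)] If $b\le\theta\le\tilde b$ for a constant $\theta$, then $\max y\le\max\tilde y$.
\item[(iv)] If uniformly bounded policies converge weakly$^*$, their trajectories converge locally uniformly to the trajectory of the limit.
\end{itemize}
\end{lem}

\begin{proof}
(i) The vector field is Lipschitz in the state, locally uniformly in time. Since $g(x,y)/x$ is bounded, neither $x$ nor $y$ vanishes in finite time, and $x+y$ decreases. As $x$ and $z$ are monotone, $y$ has a limit, which is zero because $\alpha\int y\le1$.

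(ii) If $t\in(s,s']$ and $y(t)\ge\kappa$, then $x(t)<x(s)$ because $z(t)>z(s)$. Hence $\theta g(x(t),y(t))<\alpha$, and $y$ is strictly decreasing just before $t$. If such a time existed, we could choose it to maximize $y$ on $[s,s']$, which is a contradiction.

(iii) As a function of $z$, $y$ solves $dy/dz=b\,g(1-z-y,y)/\alpha-1$. By comparison for scalar equations, $y\le\tilde y$ at every value of $z$ attained by both trajectories. Since $\tilde y$ tends to zero at the end of its range of $z$, that range contains the range for $y$.

(iv) The trajectories are uniformly Lipschitz, and every limit point solves the integral form of \eqref{GEN} for the limit policy.
\end{proof}

By (H) and (ii), $\beta g>\alpha$ at the point where laissez-faire first reaches $\gamma$. Hence $\bar x$ and $b^*$ are well defined. By (ii) again, laissez-faire from a state with $x\le\bar x$ and $y\le\gamma$ keeps $y<\gamma$ at all later times. By (iii), $\ub\le\delta<\beta$.

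Along a given trajectory we write
\[
G(t,v)=g(1-z(t)-v,v),\qquad Z(t,v)=\zeta(1-z(t)-v,v).
\]
Then $G$ is strictly decreasing in $v$, and
\begin{equation}\label{dG}
\partial_t\frac1G=\frac{\alpha y\,g_x}{G^2},\qquad \partial_v\frac1G=\frac{g_x-g_y}{G^2},
\end{equation}
with $g_x$ and $g_y$ evaluated at $(1-z(t)-v,v)$.

\subsection{Holding infections at their peak}

\begin{lem}\label{L2}
Let $c$ be convex and let $b$ be feasible with finite cost. Let $s$ be the first time at which $y$ attains its maximum $\kappa$, and suppose that $x(s)>\bar x$. Let $\tilde b$ agree with $b$ before $s$, then keep $\tilde y=\kappa$ by means of $\tilde b=\alpha/g(\tilde x,\kappa)$ until the time $s'$ at which this expression reaches $\beta$, and equal $\beta$ afterwards. Then $\tilde b$ is feasible, $\tilde x(s')\le\bar x$, and $\cC(\tilde b)\le\cC(b)$. The inequality is strict unless $b=\tilde b$ on $[0,s']$.
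\end{lem}

\begin{proof}
We have $\beta g(x(s),\kappa)>\beta g(\bar x,\kappa)\ge\alpha$, and $\tilde x$ falls at the rate $\alpha\kappa$. So $s<s'<\infty$, $\tilde x(s')\le\bar x$, and $\tilde b$ increases strictly on $[s,s']$. Feasibility follows from Lemma \ref{L1}(ii).

On $[s,s']$ we have $z\le\tilde z$, hence $G(t,\kappa)\ge g(\tilde x(t),\kappa)$. Let $\Psi(t)=\int_{y(t)}^\kappa dv/(vG(t,v))\ge0$. By \eqref{dG},
\[
\dot\Psi=-b+\frac{\alpha}{G(t,y)}+\alpha\int_y^\kappa\frac yv\,\frac{g_x}{G^2}\,dv
\ \le\ -b+\frac{\alpha}{G(t,\kappa)}\ \le\ \tilde b-b .
\]
Since $\Psi(s)=0$, it follows that $I(t):=\int_s^t(\tilde b-b)\ge0$ on $[s,s']$. In particular $\tilde b(s)\ge\ub$, so \eqref{rep} applies to $\tilde b$. If $y$ is not constant on $[s,s']$, then $z<\tilde z$ near $s'$. The last displayed inequality is strict there, so $I>0$ near $s'$.

For $\theta\le\beta$, let $s_\theta$ be the first time in $[s,s']$ at which $\tilde b\ge\theta$. Then
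\[
\int_s^\infty D\big[(\theta-b)_+-(\theta-\tilde b)_+\big]dt\ge\int_s^{s_\theta}D(\tilde b-b)\,dt
=D(s_\theta)I(s_\theta)+\int_s^{s_\theta}I\,d(-D)\ge0 .
\]
If $y$ is not constant on $[s,s']$, the last inequality is strict for all $\theta$ close to $\beta$. Now integrate with respect to $c''(d\theta)$. This measure charges every interval $(\beta-\epsilon,\beta]$, because $c>0$ below $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S3}

\paragraph{Step 1: bounded policies.}
There is a feasible policy of finite cost with values in $[\delta,\beta]$. It uses $\delta$ until $y$ peaks, then holds $y$ constant for as long as this requires $b<\beta$, and then uses $\beta$.

Fix $B\ge\beta$. By Lemma \ref{L1}(iv), the feasible policies bounded by $B$ form a weakly$^*$ compact set. Each truncated cost $\cC_T(b)=\int_0^TDc(b)\,dt$ is convex and, by Fatou's lemma, lower semicontinuous in $L^2$. So $\cC=\sup_T\cC_T$ is weakly$^*$ lower semicontinuous and has a minimizer $b$ on that set. We take any such minimizer, with $b=\beta$ once $x\le\bar x$. Steps 2--4 show that it is an extremal.

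By Lemma \ref{L2}, $x$ reaches $\bar x$ at a finite first time $\tau_2$, after which $y<\gamma$. By the same lemma, $\{y=\gamma\}$ is either empty or an interval $[\tau_1,\tau_2]$ with $0<\tau_1\le\tau_2$. Fix $T>\tau_2$, so that $x(T)<\bar x$.

\paragraph{Step 2: multipliers.}
Let $\cU$ be the convex set of measurable $u:[0,T]\to[0,B]$ with $\cC_T(u)<\infty$. For $u\in\cU$, let $x'$ and $\ell'$ be the derivatives at $\epsilon=0$ of $x$ and $\ln y$ under the policy $b+\epsilon(u-b)$. They exist uniformly on $[0,T]$, vanish at time $0$, and solve
\[
\dot\ell'=g\,(u-b)+bg_xx'+byg_y\ell',\qquad \dot x'=-y\,(\dot\ell'+bg\,\ell').
\]
The map $L(u)=\ln(y/\gamma)+\ell'$ from $\cU$ to $C[0,T]$ is affine. Suppose that $L(u)<0$ on $[0,T]$. Under the perturbed policy, $\ln(y/\gamma)$ is replaced by $(1-\epsilon)\ln(y/\gamma)+\epsilon L(u)+o(\epsilon)$. Thus for small $\epsilon>0$ that policy satisfies
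\begin{equation}\label{strict}
y<\gamma\ \text{ on }[0,T],\qquad x(T)<\bar x,
\end{equation}
and it is feasible when continued by $\beta$. Minimality of $b$ and convexity of $\cC_T$ then give $\cC_T(u)\ge\cC_T(b)$.

Consequently the open convex set
\[
\{(a,f)\in\RR\times C[0,T]:\ a>\cC_T(u)-\cC_T(b)\text{ and }f>L(u)\text{ for some }u\in\cU\}
\]
does not contain the origin. Separation yields a number $\lambda\ge0$ and a finite measure $\mu\ge0$, not both zero, such that
\begin{equation}\label{sep}
\lambda\big(\cC_T(u)-\cC_T(b)\big)+\int L(u)\,d\mu\ge0\qquad(u\in\cU).
\end{equation}
What follows applies to any such pair. Taking $u=b$ shows that $\mu$ is carried by $\{y=\gamma\}$.

Let $P$ and $Q$ vanish at $T$ and solve the linear system
\[
\dot P=-bMg_x/g,\qquad dQ=by\,(gP+\zeta M)\,dt-d\mu,\qquad\text{where } M=g\,(Q-yP).
\]
The product rule gives $d(Px'+Q\ell')=M(u-b)\,dt-\ell'd\mu$, and therefore $\int L(u)\,d\mu=\int M(u-b)\,dt$. It also gives
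\begin{equation}\label{dM}
dM=\alpha y\,(gP+\zeta M)\,dt-g\,d\mu .
\end{equation}
So on $\{y<\gamma\}$ we have \eqref{adjg} and
\begin{equation}\label{dQ}
\alpha\dot Q=b\dot M .
\end{equation}
In \eqref{sep}, let $u$ be constant on a measurable set and equal to $b$ elsewhere. We find that for almost every $t$,
\begin{equation}\label{pmin}
b(t)\text{ minimizes }\lambda D(t)c(v)+M(t)v\text{ over }\{v\in[0,B]:c(v)<\infty\}.
\end{equation}
If $\mu=0$, then $M=0$ and $\lambda>0$, so $b\ge\beta$. This contradicts (H) and Lemma \ref{L1}(iii). Hence $\mu\ne0$, and $\{y=\gamma\}=[\tau_1,\tau_2]$ is not empty.

\paragraph{Step 3: the second phase.}
On $(\tau_2,T]$ we have $M=P=0$. Put $b_1=\alpha/g(x(\tau_1),\gamma)$. On $(\tau_1,\tau_2)$, the policy increases from $b_1\ge\ub$ to $\beta$, with $\dot b=\alpha\gamma\,bg_x/g>0$. So \eqref{pmin} gives $M=\lambda Dk(b)$ almost everywhere there, and $\alpha\gamma\dot P=-M\dot b$. For $\theta\in(b_1,\beta)$, let $t_\theta^+\in(\tau_1,\tau_2)$ be the time at which $b=\theta$. Then
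\begin{equation}\label{P1}
\alpha\gamma P(\tau_1)=\int_{b_1}^\beta\lambda k(\theta)D(t_\theta^+)\,d\theta\ge0 .
\end{equation}

From now on $M(\tau_1)$ and $Q(\tau_1)$ denote left limits. By \eqref{dM}, $M(\tau_1)\ge M(\tau_1+)$. Hence
\begin{equation}\label{junction}
M(\tau_1)\ge\lambda k(\theta)D(\tau_1)\qquad(b_1<\theta<\beta).
\end{equation}
We claim that $M(\tau_1)>0$. If $\lambda>0$ and $\tau_1<\tau_2$, this follows from \eqref{junction}. Otherwise $M$ and $P$ vanish on $(\tau_1,T]$, so $\mu$ is a non-zero atom at $\tau_1$, and the claim follows from \eqref{dM}.

\paragraph{Step 4: the first phase.}
Let $(t_0,\tau_1]$, with $t_0\ge0$, be the largest interval of this form on which $M>0$. Since $y$ first reaches $\gamma$ at $\tau_1$, the policy does not vanish identically on any left neighbourhood of $\tau_1$. By \eqref{adjg} and \eqref{P1}, $P>0$ on $[t_0,\tau_1)$. So $M$ and $M/D$ increase strictly there.

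If $v$ minimizes $\lambda c(v)+mv$ and $v'$ minimizes $\lambda c(v')+m'v'$, adding the two inequalities gives $(m'-m)(v'-v)\le0$. By \eqref{pmin}, we can therefore take $b$ to be right-continuous and non-increasing on $[t_0,\tau_1)$. It is at most $\beta$ there, because $M>0$. Moreover $b(\tau_1-)\ge b_1$, since otherwise $y$ would decrease just before $\tau_1$. We set $b(\tau_1)=b_1$.

For $\theta\in(\ub,\beta)$, let $t_\theta^-$ be the infimum of the times in $(t_0,\tau_1)$ at which $b<\theta$, with $t_\theta^-=\tau_1$ if there is none. Suppose that $c$ is differentiable at $\theta$. By \eqref{pmin}, $M\le\lambda k(\theta)D$ on $(t_0,t_\theta^-)$ and $M\ge\lambda k(\theta)D$ on $(t_\theta^-,\tau_1)$. Together with \eqref{junction}, this gives
\begin{equation}\label{level}
\begin{aligned}
M(t_\theta^-)&\le\lambda k(\theta)D(t_\theta^-)&&\text{if }t_\theta^->t_0,\\
M(t_\theta^-)&\ge\lambda k(\theta)D(t_\theta^-)&&\text{if }\theta>b_1 .
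\end{aligned}
\end{equation}
For $t\in[t_0,\tau_1)$, Fubini's theorem gives
\[
\int_t^{\tau_1}b\,dM=b_1\big(M(\tau_1)-M(t)\big)+\int_{b_1}^{b(t)}\big(M(t_\theta^-)-M(t)\big)\,d\theta .
\]
Using \eqref{dQ} and $\alpha Q(\tau_1)=\alpha\gamma P(\tau_1)+b_1M(\tau_1)$, we obtain
\begin{equation}\label{A1}
\alpha Q(t)-b(t)M(t)=\alpha\gamma P(\tau_1)-\int_{b_1}^{b(t)}M(t_\theta^-)\,d\theta .
\end{equation}

Suppose that $M(t_0)=0$. At $t=t_0$ the last integral can be extended up to $\beta$, because $t_\theta^-=t_0$ for $\theta>b(t_0)$. By \eqref{P1} and \eqref{level},
\[
\alpha y(t_0)P(t_0)=\alpha Q(t_0)\le\int_{b_1}^\beta\lambda k(\theta)\big(D(t_\theta^+)-D(t_\theta^-)\big)\,d\theta\le0,
\]
which contradicts $P(t_0)>0$. Hence $t_0=0$ and $M>0$ on $[0,\tau_1]$.

If $\lambda=0$, then \eqref{pmin} forces $b=\ub\le\delta$ on $[0,\tau_1)$. Since $y(\tau_1)=\gamma$, this contradicts (H) and Lemma \ref{L1}(iii). So $\lambda>0$, and we normalize $\lambda=1$. If $\tau_1=\tau_2$, then $b_1=\beta$ and $b\equiv\beta$, which also contradicts (H). So $\tau_1<\tau_2$ and $P(\tau_1)>0$. If $b(t)g(x(t),y(t))\le\alpha$ at some $t<\tau_1$, Lemma \ref{L1}(ii) gives $y(\tau_1)<y(t)$, which is false. Thus $y$ increases strictly on $[0,\tau_1]$, and $b$ has three phases.

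Equation \eqref{P1} is \eqref{term}. By lower semicontinuity of $c$, the minimum in \eqref{min} is attained at $b(t)$ for every $t<\tau_1$, and at $b(t-)$ for every $t\in(0,\tau_1]$. By \eqref{junction}, the function $v\mapsto D(\tau_1)c(v)+M(\tau_1)v$ is non-decreasing on $[b_1,\beta]$. Since $b_1\le b(\tau_1-)$, the level $b_1$ is also a minimizer at $\tau_1$. Hence $b$ is an extremal.

\paragraph{Step 5: removing the bound.}
The minimizers just studied are bounded by $\beta$, so the minimal value does not depend on $B$. By Lemma \ref{L2}, every feasible policy of finite cost can be replaced, at no greater cost, by one that reaches $\bar x$ in finite time and then equals $\beta$. Such a policy is bounded. So the common minimal value is the value of \eqref{OPT}, and it is attained. The strict inequality in Lemma \ref{L2} shows that every optimal policy itself reaches $\bar x$ in finite time. It is therefore bounded, and Steps 1--4 apply to it. \qed

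\subsection{Proof of Theorem \ref{T2}(a)}

By Theorem \ref{T1}, an optimal policy exists, and every optimal policy is an extremal. The following result shows that each extremal coincides with each optimal policy, which proves Theorem \ref{T2}(a).

\begin{pro}\label{PR}
Let $c$ be convex, let $D$ be log-convex, and assume \eqref{Z}. If $b$ is an extremal and $\tilde b\ne b$ is a three-phase policy of finite cost, then $\cC(\tilde b)>\cC(b)$.
\end{pro}

We first fix notation. For the extremal $b$, put $Q=yP+M/g$, and define $b_1$ and $t_\theta^\pm$ as above. For $\theta\le b_1$ put $t_\theta^+=t_\theta^-=\tau_1$. Up to endpoints, $\{b<\theta\}$ is then the interval $(t_\theta^-,t_\theta^+)$. Relations \eqref{dQ}, \eqref{P1} and \eqref{level} hold with $\lambda=1$ and $t_0=0$, since they follow from \eqref{adjg}, \eqref{term} and \eqref{min} respectively. Hence so does \eqref{A1}. On $[0,\tau_2]$ define
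\[
N(t)=M(\min\{t,\tau_1\}),\qquad
A(t)=\int_{b_1}^\beta k(\theta)\Big[D(t_\theta^+)\un_{\{t<t_\theta^+\}}-D(t_\theta^-)\un_{\{t<t_\theta^-\}}\Big]d\theta .
\]
The function $N$ is positive, Lipschitz and non-decreasing. By \eqref{P1}, \eqref{level} and \eqref{A1},
\begin{equation}\label{A2}
A=\alpha Q-bM\ \text{ on }(0,\tau_1),\qquad A\ge0\ \text{ on }(\tau_1,\tau_2).
\end{equation}
When $D\equiv1$, $A$ is simply $c(b)$.

Both policies end their second phase at $(\bar x,\gamma)$. So the equation $\tilde z(\sigma(t))=z(t)$ defines a $C^1$ bijection $\sigma:[0,\tau_2]\to[0,\tilde\tau_2]$. Put
\[
\hat y=\tilde y\circ\sigma,\qquad\hat b=\tilde b\circ\sigma,\qquad h(t)=\sigma(t)-t,\qquad\text{so that}\quad\dot h=\frac y{\hat y}-1 .
\]
The lag $h$ exceeds $-\tau_1$ on $[0,\tau_1]$. It is non-decreasing on $[\tau_1,\tau_2]$, where $\hat y\le\gamma=y$. Hence $h>-\tau_1$ throughout. We also have
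\begin{equation}\label{order}
\hat b\ge b\quad\text{on }[\tau_1,\tau_2].
\end{equation}
To see this, note that $b(t)=\phi(z(t))$ there, with the increasing function $\phi(z)=\alpha/g(1-z-\gamma,\gamma)$. If $\sigma(t)\ge\tilde\tau_1$, then $\hat b(t)=\phi(z(t))$ as well. If not, then $\hat b(t)\ge\tilde b(\tilde\tau_1)=\phi(\tilde z(\tilde\tau_1))\ge\phi(z(t))$.

We weight the lag by the discount function as seen from the date $\tau_1$:
\[
w(r)=\frac{D(\tau_1+r)}{D(\tau_1)},\qquad W(r)=\int_0^rw\qquad(r\ge-\tau_1).
\]
Here and below, integrals between two endpoints are oriented. Let
\[
S=\int_0^{\tau_2}w(h)\Big[A\,\dot h-N\,(\hat b-b)\,\dot\sigma\Big]dt .
\]
The next two lemmas prove Proposition \ref{PR}.

\begin{lem}\label{L3}
$S>0$.
\end{lem}

\begin{proof}
Let $\psi(t)=\int_{y(t)}^{\hat y(t)}dv/(vG(t,v))$. It vanishes at $0$ and at $\tau_2$. By \eqref{GEN} and \eqref{dG},
\[
\dot\psi=\hat b\dot\sigma-b+\alpha y\int_y^{\hat y}\Big(\frac{g_x}{vG^2}-\partial_v\frac1{vG}\Big)dv
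=\hat b\dot\sigma-b+\alpha y\int_y^{\hat y}\frac{1-vZ}{v^2G}\,dv .
\]
Since $\dot h=-y\int_y^{\hat y}dv/v^2$, it follows that
\[
\Gamma:=A\dot h-N(\hat b-b)\dot\sigma+\frac d{dt}(N\psi)=\int_y^{\hat y}\frac{n(t,v)}{v^2G(t,v)}\,dv,
\]
where
\[
n=-y\,(A+bN)\,G+\alpha yN\,(1-vZ)+v\dot N .
\]
Write $G_0$ and $Z_0$ for the values of $G$ and $Z$ at $v=y(t)$. In the first phase, \eqref{A2}, \eqref{adjg} and $M=G_0(Q-yP)$ give
\[
n=\alpha y\big[\,Q\,(G_0-G)+G_0P\,(v-y)+Mv\,(Z_0-Z)\,\big].
\]
By \eqref{Z}, this is positive for $v>y$ and negative for $v<y$. In the second phase, $\dot N=0$ and $b=\alpha/G_0$, so
\[
n=-yAG-\alpha yN\big(G/G_0-1+vZ\big).
\]
This is negative for $v<y$, and in that phase $\hat y\le y$. Thus $\Gamma\ge0$ almost everywhere, with strict inequality where $\hat y\ne y$. That open set is not empty, since otherwise $\sigma(t)\equiv t$ and $\tilde b=b$.

The function $D$ is convex, hence locally Lipschitz on $(0,\infty)$. So $w(h)$ is Lipschitz, and integration by parts gives
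\[
S=\int_0^{\tau_2}w(h)\,\Gamma\,dt+\int_0^{\tau_2}N\psi\,\frac d{dt}w(h)\,dt .
\]
Where $\hat y>y$, we have $\psi>0$ and $h$ decreases, so $w(h)$ is non-decreasing. Where $\hat y<y$, both signs are reversed. Hence the second integral is non-negative, while the first is positive.
\end{proof}

\begin{lem}\label{L4}
$S\le\cC(\tilde b)-\cC(b)$.
\end{lem}

\begin{proof}
Let $\chi_\theta=\un_{\{b<\theta\}}-\un_{\{\hat b<\theta\}}$, so that $\hat b-b=\int_{\ub}^\beta\chi_\theta\,d\theta$. By the definition of $A$ and Fubini's theorem, $S=\int_{\ub}^\beta S_\theta\,d\theta$, where
\[
S_\theta=k(\theta)\Big[D(t_\theta^+)W(h(t_\theta^+))-D(t_\theta^-)W(h(t_\theta^-))\Big]-\int_0^{\tau_2}N\,w(h)\,\chi_\theta\,\dot\sigma\,dt .
\]
Fix a point $\theta$ at which $c$ is differentiable, and drop it from the notation. Put $\sigma^\pm=\sigma(t^\pm)$ and $J=\{s\ge0:\tilde b(s)<\theta\}$. By \eqref{order}, $J\subset[0,\sigma^+]$. In view of \eqref{rep}, it suffices to prove that
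\begin{equation}\label{goal}
S_\theta\le k\Big[\int_JD-\int_{t^-}^{t^+}D\Big].
\end{equation}

Let $\Lambda(s)=D(t^-)\,w(s-t^-)$ for $s\ge0$. We claim that
\[
N(t)\,w(h(t))\,\chi(t)\ge k\,\Lambda(\sigma(t))\,\chi(t)\qquad\text{for almost all }t.
\]
There are three cases.
\begin{itemize}
\item If $t<t^-$, then $\chi\le0$. Moreover $N(t)\le M(t^-)\le kD(t^-)$ by \eqref{level}, and $w(\sigma(t)-t)\le w(\sigma(t)-t^-)$.
\item If $t^-<t<t^+$, then $\chi\ge0$ and $\theta>b_1$. Moreover $N(t)\ge M(t^-)\ge kD(t^-)$ by \eqref{level}, and $w(\sigma(t)-t)\ge w(\sigma(t)-t^-)$.
\item If $t>t^+$, then $\chi=0$ by \eqref{order}.
\end{itemize}
So the last integral in $S_\theta$ is at least $k\big(\int_{\sigma^-}^{\sigma^+}\Lambda-\int_J\Lambda\big)$. Since $D(t^-)W(h(t^-))=\int_{t^-}^{\sigma^-}\Lambda$, we get
\begin{equation}\label{half}
S_\theta\le k\Big[D(t^+)W(h(t^+))-\int_{t^-}^{\sigma^+}\Lambda+\int_J\Lambda\Big].
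\end{equation}

By log-convexity, $s\mapsto D(s+a)/D(s)$ is non-decreasing for each $a\ge0$. Taking $a=\tau_1-t^-$ shows that $\Lambda\le D$ on $[0,t^-]$ and $\Lambda\ge D$ on $[t^-,\infty)$. As $J\subset[0,\sigma^+]$, this gives
\[
\int_J(\Lambda-D)\le\int_{t^-}^{\sigma^+}(\Lambda-D).
\]
(If $\sigma^+<t^-$, the left side is non-positive and the right side is non-negative.) Taking $a=t^+-\tau_1$ shows that $D(t^+)w(r)\le D(t^++r)$ for $r\ge0$, with the opposite inequality for $-\tau_1\le r\le0$. For either sign of $h(t^+)$ we thus have
\[
D(t^+)W(h(t^+))\le\int_{t^+}^{\sigma^+}D .
\]
Inserting the last two displays in \eqref{half} yields \eqref{goal}.
\end{proof}

\subsection{Jumps and non-convex costs}

\begin{proof}[Proof of Corollary \ref{C1}(a) and (b)]
A three-phase policy can jump only at a time $t\in(0,\tau_1]$. Both $b(t)$ and $b(t-)$ minimize the convex function in \eqref{min}, so $c$ is affine between them. Conversely, suppose that $c$ is affine on an open subinterval of $[b(\tau_1),b(0)]$. The points of this subinterval are minimizers for only one value of $M/D$, and $M/D$ increases strictly. So on $[0,\tau_1]$ the policy takes at most one value in the subinterval, and it cannot be continuous. For (b), if $k(\beta-)=0$, then $\beta$ is not a minimizer in \eqref{min}, because $M>0$.
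\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) We use a standard consequence of Carath\'eodory's theorem and compactness. Since $c$ is lower semicontinuous on $[0,\beta]$, so is $\check c$, and $\check c(v)$ is the minimum of $pc(v')+(1-p)c(v'')$ over all ways of writing $v=pv'+(1-p)v''$ with $p\in[0,1]$ and $v',v''\in[0,\beta]$. In particular $\check c>0$ on $[0,\beta)$. So $\check c$ is a convex cost function satisfying (H). Denote its cost functional by $\check\cC\le\cC$.

Let $b$ be optimal for $\check c$, and apply Subsection \ref{S3} with $B=\beta$. Some $u\in\cU$ has $L(u)<0$. Otherwise, separating the origin from $\{f:f>L(u)\text{ for some }u\in\cU\}$ would give \eqref{sep} with $\lambda=0$, which Step 4 excludes. For small $\epsilon>0$, the policy $u_\epsilon=b+\epsilon(u-b)$ satisfies \eqref{strict}, and $\check\cC_T(u_\epsilon)\le\check\cC(b)+O(\epsilon)$ by convexity.

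Divide $[0,T]$ into $j$ equal intervals. On each of them, let $v$ be the mean of $u_\epsilon$, and replace $u_\epsilon$ by a two-valued function with mean $v$ along which $c$ has mean $\check c(v)$. Continue by $\beta$ after $T$. As $j\to\infty$, these policies converge weakly$^*$ to $u_\epsilon$ on $[0,T]$. By Lemma \ref{L1}(iv) they eventually satisfy \eqref{strict}, and so they are feasible. By Jensen's inequality and the uniform continuity of $\ln D$ on $[0,T]$, the upper limit of their costs $\cC$ is at most $\check\cC_T(u_\epsilon)$. Hence the two infima agree.

It follows that a policy is optimal for $c$ exactly when it is optimal for $\check c$ and $c(b)=\check c(b)$ almost everywhere. A three-phase policy takes its values in $[b(\tau_1),\beta]$, so equality of $c$ and $\check c$ on this interval is sufficient. It is also necessary. The second phase runs through the interval with positive speed, so $c=\check c$ almost everywhere on it. Equality extends to every point, because $c\ge\check c$, $c$ is lower semicontinuous and $\check c$ is continuous there.

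(b) Suppose that $b^*$ is optimal. By (a), it is optimal for $\check c$, and $c=\check c$ on $[b_1^*,\beta]$. By Corollary \ref{C1}(a), $\check c(v)=q(\beta-v)$ on that interval for some $q>0$. Convexity then gives $c(v)\ge\check c(v)\ge q(\beta-v)$ on $[0,\beta]$.

For the converse, consider first the cost $q(\beta-v)_+$. In its first phase an optimal policy is positive, and by \eqref{min} it can lie in $(0,\beta)$ only when $M/D=q$, which happens at most once. So $b^*$ is the only optimal policy. Passing from this linear cost to $c$ leaves the cost of $b^*$ unchanged and lowers the cost of no policy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}(c)]
Continuity follows from part (a). The policies $b_\epsilon$ take values in $[0,\beta]$ and have total variation at most $2\beta$. By Helly's theorem, every sequence $\epsilon\to0$ has a subsequence along which they converge pointwise. The limit $b\le\beta$ is feasible by Lemma \ref{L1}(iv). By Fatou's lemma and the optimality of $b_\epsilon$,
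\[
\int D(\beta-b)\le\liminf\int D(\beta-b_\epsilon)^{1+\epsilon}\le\lim\int D(\beta-b^*)^{1+\epsilon}=\int D(\beta-b^*).
\]
Theorem \ref{T3}(b) gives $b=b^*$, and dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(b)}

We return to the model \eqref{SIR}.

\paragraph{Step 1: three dates.}
Let $H(t)=\int_0^tD$ and write $D=f\circ H$. If $f$ were convex on $(0,H(\infty))$, then $\ln D$ would have the non-decreasing right derivative $f'_+\circ H$, and $D$ would be log-convex. So there are dates $0<a_1<a_2<a_3$ such that the point $(H(a_2),D(a_2))$ lies strictly above the chord joining the corresponding points for $a_1$ and $a_3$. In particular $D(a_2)>D(a_3)$.

Fix $a_0\in(0,a_1)$. For $0<\eta<a_0/a_3$ and $i=1,2,3$, put
\[
\bar s_i=\frac{a_0-\eta a_i}{1-\eta}\in(0,a_0),\qquad U_i=\int_{\bar s_i}^{a_i}D .
\]
Then $U_1<U_2<U_3$, and $U_i\to H(a_i)-H(a_0)$ as $\eta\to0$. Fix $\eta$ so small that $(U_2,D(a_2))$ lies strictly above the chord joining $(U_1,D(a_1))$ and $(U_3,D(a_3))$. Taking a point of that chord slightly to the left of $U_2$, we find $p\in(0,1)$ with
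\begin{equation}\label{chord}
U_2>pU_1+(1-p)U_3,\qquad D(a_2)>pD(a_1)+(1-p)D(a_3).
\end{equation}

\paragraph{Step 2: a family of problems.}
The function $\varphi(x)=1-x+(\ln x)/(1+\eta)$ decreases on $[1/(1+\eta),1]$ from a positive value to zero. Fix $\xi_0$ in the interior of this interval, and set $\gamma=\varphi(\xi_0)$ and $r=(1+\eta)\xi_0-1>0$. For large $\alpha$ and for $K\ge0$, let
\[
\beta=2\alpha,\quad\theta_0=(1+\eta)\alpha,\quad y_0=1-x_0=e^{-\alpha a_0},\quad
c_K(v)=\frac{(\beta-v)_+}{\beta-\theta_0}+K(\theta_0-v)_+ .
\]
As long as $b\ge\theta_0$, we have $\dot z\le-\dot x/((1+\eta)x)$, and hence $y\ge\varphi(x)$. So until $y$ reaches $\gamma$,
\begin{equation}\label{growth}
x\ge\xi_0,\qquad\dot y\ge\alpha ry=r\dot z .
\end{equation}
Such a policy reaches capacity in finite time and with positive slope. In particular (H) holds, with $\delta=0$.

For $s\in[0,\tau_1^*]$, let $b^s$ be the three-phase policy that equals $\beta$ before $s$ and equals $\theta_0$ from $s$ until capacity is reached. Let $\tau(s)$ be the time at which this happens, and let $\xi(s)\ge\xi_0$ be the value of $x$ at that time. The cost of $b^s$ is $E(s)+KF(s)$, where $E$ and $F$ correspond to the two terms of $c_K$. The functions $\tau$, $E$ and $F$ are continuous and do not depend on $K$.

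By \eqref{min}, an optimal policy takes only the values $\beta$ and $\theta_0$ in its first phase, except at two instants at most. Since it is non-increasing there, it is one of the policies $b^s$.

\paragraph{Step 3: fast epidemics.}
We let $\alpha\to\infty$. All estimates are uniform in $s$. By \eqref{growth}, $1-x=y+z\le(1+1/r)y$ on $[0,\tau(s)]$. As $\alpha\int y\le1$, this gives $\int_0^{\tau(s)}b^s(1-x)\,dt\le2(1+1/r)$. Integrating $\dot y/y=b^s-\alpha-b^s(1-x)$ and dividing by $\alpha$, we obtain
\begin{equation}\label{time}
s+\eta\,(\tau(s)-s)=a_0+O(1/\alpha).
\end{equation}
So $\tau(\tau_1^*)=\tau_1^*\to a_0<a_1$, while $\tau(0)\to a_0/\eta>a_3$. For large $\alpha$ we can therefore choose $s_1$ and $s_3$ with $\tau(s_1)=a_1$ and $\tau(s_3)=a_3$.

In the second phase $\dot x=-\alpha\gamma$, so that phase lasts at most $1/(\alpha\gamma)$. Hence
\[
E(s)=\int_s^{\tau(s)}D+o(1),\qquad F(s)=D(\tau(s))\,V(\xi(s))+o(1),
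\]
where $V(\xi)=\gamma^{-1}\int_{1/(1+\eta)}^{\xi}(1+\eta-1/x)\,dx\ge V(\xi_0)>0$.

Suppose that $\tau(s)=a_i$. By \eqref{time}, $s\to\bar s_i<a_0$. Thus $y(s)\le e^{\alpha(s-a_0)}\to0$ and $x(s)\to1$. Since $y-\varphi(x)$ is constant while $b=\theta_0$, it follows that $\xi(s)\to\xi_0$. So $E(s)\to U_i$ and $F(s)\to D(a_i)V(\xi_0)$. By \eqref{chord} and $D(a_2)>D(a_3)$, we can now fix $\alpha$ so large that $\tau_1^*<a_2$ and:
\begin{itemize}
\item[(i)] whenever $\tau(s)=a_2$, both $E(s)>pE(s_1)+(1-p)E(s_3)$ and $F(s)>pF(s_1)+(1-p)F(s_3)$;
\item[(ii)] $\min\{F(s):\tau(s)\le a_2\}>F(s_3)$.
\end{itemize}

\paragraph{Step 4: a tie.}
Let $\mathcal K_-$ be the set of $K\ge0$ for which some minimizer of $E+KF$ has $\tau\le a_2$. Define $\mathcal K_+$ in the same way with $\tau\ge a_2$. By compactness of $[0,\tau_1^*]$ both sets are closed, and together they cover $\RR_+$. Theorem \ref{T3}(b) gives $0\in\mathcal K_-$, and (ii) shows that $\mathcal K_+$ contains all large $K$. Since $\RR_+$ is connected, some $K$ belongs to both sets. By (i), no minimizer has $\tau=a_2$. For this $K$, one optimal policy reaches capacity strictly before $a_2$ and another strictly after. \qed

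\end{document}
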